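\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\HH{{\mathbb H}}
\def\cA{{\mathcal A}}
\def\cL{{\mathcal L}}
\def\eps{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arctanh}{arctanh}

\title{Tube shapes and cusp shapes in hyperbolic Dehn surgery space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare an arbitrary hyperbolic structure with tubular boundary to the complete structure on the same $3$-manifold. We show that the shapes of the tubes differ from the shapes of the cusps, on average, by an amount bounded in terms of the tube radius alone, and that the bound tends to zero as the radius grows. The cores may be arbitrarily long, and the two structures need not be joined by a deformation.

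It follows that the Neumann--Zagier formula for the core length holds up to a universal factor for a shortest geodesic in every closed orientable hyperbolic $3$-manifold. We also bound the part of Dehn surgery space where the tubes have a definite radius, and show that long geodesics with such tubes are determined by their complements.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Suppose that $X$ is a compact, orientable $3$-manifold bounded by tori $T_1,\dots,T_k$, and that its interior has a complete hyperbolic structure $X_\infty$ of finite volume $V$. Thurston \cite{Th} showed that $X_\infty$ deforms to incomplete structures, among them the hyperbolic structures on most Dehn fillings of $X$. Neumann and Zagier \cite{NZ} found that, close to $X_\infty$, the geometry of these structures can be read off from the cusps. For example, if $k=1$ and the filling curve has length $\hat L$ on a horospherical torus of area $1$, then the length of the core geodesic is asymptotic to $2\pi/\hat L^2$.

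Hodgson and Kerckhoff \cite{HK1,HK2} made this uniform in $X$ for $\hat L>7.5832$, by integrating differential inequalities along a path of structures starting at $X_\infty$. Their infinitesimal theory asks only that the tubes around the cores have radius at least $R_0=\arctanh(1/\sqrt3)$. However, the tubes are kept embedded along the path by a packing argument, which confines the estimates to cores of length at most about $0.156$. The purpose of this paper is to show that a lower bound on the tube radius is enough by itself, whatever the length of the core.

\bigskip
We use the terminology of \cite{HK2}. A hyperbolic structure $M$ on $X$ has \emph{tubular boundary} if its metric near each $T_i$ is
\begin{equation}\label{tube}
dr^2+\sinh^2 r\,d\theta^2+\cosh^2 r\,d\zeta^2,\qquad r\ge R_i,
\end{equation}
where $0<R_i<\infty$ and $(\zeta,\theta)$ ranges over the quotient of $\R^2$ by a lattice. We say that $M$ has \emph{tube radius at least $R$} if every $R_i\ge R$. Letting $r$ decrease to $0$ gives the \emph{filled manifold} $\hat M$. The lattice determines a real linear isomorphism, the \emph{complex length}
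$$\cL_i=\zeta+i\theta:H_1(T_i;\R)\to\C .$$
The \emph{Dehn surgery coefficient} $c_i$ is the class of complex length $2\pi i$. The \emph{visual area} $\cA_i$ is the covolume of the lattice, and we put $\cA=\sum_i\cA_i$. For a cone manifold with cone angle $\alpha$ along a core of length $\ell$, the visual area is $\alpha\ell$.

The $i$th cusp of $X_\infty$, scaled to have area $1$, gives a Euclidean norm $\hat L$ on $H_1(T_i;\R)$, called \emph{normalized length}. Let $K_i\ge1$ be the dilatation of $\cL_i$ with respect to this norm, that is, the ratio of its singular values. Thus $K_i$ measures how far the shape of the tube is from the shape of the cusp.

\begin{theorem}\label{main}
There is a function $K:(0,\infty)\to[1,\infty)$, with $K(R)\to1$ as $R\to\infty$, having the following property. For every $X$, and every hyperbolic structure on $X$ with tubular boundary of tube radius at least $R$,
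$$\sum_i K_i\,\cA_i\le K(R)\,\cA .$$
In particular, $K_1\le K(R)$ when there is one cusp.
\end{theorem}

Nothing is assumed about the volume, the number of cusps, the cone angles or the core lengths. The structure may lie in any component of Dehn surgery space. The theorem gives a global form of the Neumann--Zagier formula.

\begin{theorem}\label{NZthm}
Under the same hypotheses,
$$\frac{\cA}{K(R)}\le\sum_i\frac{(2\pi)^2}{\hat L(c_i)^2}\le K(R)\,\cA .$$
\end{theorem}

\begin{corollary}\label{geod}
Let $\gamma$ be a simple closed geodesic of length $\ell$ in a closed, orientable hyperbolic $3$-manifold, and let $\hat L$ be the normalized length of the meridian in the complete structure on its complement. If $\gamma$ has an embedded tube of radius $R$, then
$$K(R)^{-1}\le \ell\hat L^2/2\pi\le K(R).$$
If $\gamma$ is a shortest geodesic, then $\ell\hat L^2/2\pi$ lies between two universal positive constants, and it tends to $1$ when $\ell$ tends to $0$ or to $\infty$.
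\end{corollary}

By \cite{HK2}, every coefficient with $\sum_i\hat L(c_i)^{-2}<7.5832^{-2}$ is realized with tube radius at least $R_0$. We obtain a bound in the opposite direction.

\begin{theorem}\label{outer}
If $(c_1,\dots,c_k)$ is the Dehn surgery coefficient of a structure on $X$ with tube radius at least $R$, then
$$\sum_i\frac1{\hat L(c_i)^2}\le\frac{K(R)}{2\pi^2\sinh^2R}\,V .$$
For each $R$, linear growth in $V$ is the correct order.
\end{theorem}

Bleiler, Hodgson and Weeks \cite{BHW} conjectured that the closed geodesics in a hyperbolic $3$-manifold are determined by their complements. Their companion conjecture, that inequivalent fillings never give homeomorphic hyperbolic manifolds, is now known to fail \cite{IJ,Ren}. For long geodesics with a definite tube, the complement determines the ambient manifold as well as the geodesic.

\begin{theorem}\label{compl}
Let $\gamma\subset Z$ and $\gamma'\subset Z'$ be simple closed geodesics in closed, orientable hyperbolic $3$-manifolds. Suppose that both have embedded tubes of radius $R$ and length greater than $2\pi K(R)$. If $Z-\gamma$ and $Z'-\gamma'$ are homeomorphic, then there is an isometry $Z\to Z'$ carrying $\gamma$ to $\gamma'$.
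\end{theorem}

Earlier comparisons of tubes with cusps are perturbative. Those of Purcell \cite{Pu} and of Futer, Purcell and Schleimer \cite{FPS} follow a cone deformation of short geodesics. Hamenst\"adt and J\"ackel \cite{HJ} use the implicit function theorem to drill Margulis tubes that are wide and sparsely distributed. For long geodesics the available estimates concern volume; see Agol \cite{Ag}, Agol, Storm and Thurston \cite{AST}, and Viaggi \cite{Vi}.

Our results fall short of describing all of Dehn surgery space. They give no bound as the tube radius tends to zero, and they do not produce a deformation from $M$ to $X_\infty$. We have not made $K(R)$ explicit.

\bigskip
The proof has two steps. First we compare the two structures by a map. The completed universal cover $Y$ of $\hat M$ is a CAT$(-1)$ space, so the barycenter method of Besson, Courtois and Gallot \cite{BCG} gives an equivariant map $\HH^3\to Y$ that almost does not increase volume. (Storm \cite{St} has used the method on other singular spaces.) By Perelman's work, the volumes of $X_\infty$ and $\hat M$ differ by at most a multiple of $\cA$. So the map is well behaved outside a set whose volume is at most a multiple of $\cA$. This is carried out in Sections \ref{prelim} and \ref{bary}.

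We have no control on the map over the exceptional set, and the second step gets around this. We cut off the forms $d\zeta$ and $d\theta$ inside each tube and integrate them along geodesics of $Y$. As in the theory of bounded cohomology, the resulting cochains have bounded coboundary, because geodesic triangles have area less than $\pi$. Stokes' theorem on the cusp cover of $X_\infty$ then bounds $\cL_i$ in terms of the volume of the exceptional set alone. This gives the finiteness of $K(R)$ in Section \ref{cutoff} and its limit in Section \ref{wide}. The remaining results are deduced in Section \ref{applic}.

\section{Preliminary material}\label{prelim}

In this section we describe the space $Y$ and bound the difference in volume. Fix $X$, and fix a structure $M$ with tube radius at least $R$. After adding collars we may assume that every $R_i=R$, and we may decrease $R$ in the same way. The letter $C$ denotes constants that depend only on $\min(R,1)$.

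Let $Y$ be the metric completion of the universal cover of $\hat M$. The completion adds an \emph{axis} $\{r=0\}$, parametrized by $\zeta$, to each lift of an end. Around the axis, $\theta$ takes all real values. Points off the axes are called \emph{regular}. Note that $Y$ is not locally compact.

\begin{lemma}
$Y$ is a complete {\rm CAT}$(-1)$ space.
\end{lemma}

\begin{proof}
The model \eqref{tube}, with $r\ge0$ and $\theta\in\R$, is an increasing union of wedges $|\theta|\le n\pi/2$. Each wedge is obtained from the last by gluing on convex pieces of $\HH^3$ along geodesic half-planes. So the model is CAT$(-1)$ by \cite[II.11.1]{BH}, and $Y$ is locally CAT$(-1)$. It deformation retracts to the universal cover of $M$, so the Cartan--Hadamard theorem \cite[II.4.1]{BH} applies.
\end{proof}

Write $X_\infty=\HH^3/\Gamma$. The group $\Gamma$ also acts on $Y$, and the axes correspond to its maximal parabolic subgroups $P$. The open tubes of radius $R$ about the axes are convex and pairwise disjoint. In each of them, $r$ is the distance to the axis.

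Choose a subgroup $P_i$ for each $T_i$. We use upper half-space coordinates $(u,y)$ in which $P_i$ is a lattice of covolume $1$ in the $u$-plane. This plane is then $H_1(T_i;\R)$ with the norm $\hat L$. Put $N_i=\HH^3/P_i$. Choose a diffeomorphism $X_\infty\to\hat M$ inducing the identity on $\Gamma$ which, for large $y$, sends $(u,y)$ to the point with $\zeta+i\theta=\cL_i(u)$ and $r=1/y$. Let $\Phi:\HH^3\to Y$ be its equivariant lift.

We will use the following consequence of Perelman's work \cite{An,AIL}. The Yamabe invariant of a closed hyperbolic $3$-manifold $Z$ is $-6\vol(Z)^{2/3}$. By H\"older's inequality, every Riemannian metric $g$ on $Z$ therefore satisfies
\begin{equation}\label{perelman}
\vol(Z)\le\int_Z\bigl(|{\rm scal}_g|/6\bigr)^{3/2}\,dv_g .
\end{equation}
For closed geodesics, linear volume bounds like the next one appear in \cite{Vi}; compare \cite{AST}.

\begin{proposition}\label{volume}
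$V\le\vol(\hat M)+C\cA$.
\end{proposition}

\begin{proof}
Assume $R\le1$. Fix positive smooth functions $f_1,f_2$ on $(-\infty,R]$ that agree with $\sinh$ and $\cosh$ near $R$, and with $e^r$ for $r\le0$. Attach to each $T_i$ an end with metric $dr^2+f_1^2d\theta^2+f_2^2d\zeta^2$. The ends have curvature bounded by $C$ and total volume at most $C\cA$, and they are hyperbolic cusps for $r\le0$.

Now choose a very long slope on each $T_i$, and truncate the cusp where the slope has length $1$. After translating $r$, the remaining part of the cusp is $dr^2+e^{2r}(dx_1^2+dx_2^2)$, $r\ge0$, with $x_1\in\R/\Z$ running along the slope. Extend it to $r\ge-1$ by $dr^2+g_1^2dx_1^2+g_2^2dx_2^2$. Here $g_1,g_2$ are fixed smooth functions, positive for $r>-1$, equal to $e^r$ for $r\ge 0$, and equal to $2\pi(r+1)$ and $1$ near $r=-1$. This is a smooth metric on the Dehn filling. The added solid tori have uniformly bounded curvature, and their volume tends to $0$ as the slopes become longer.

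By Thurston's theorem \cite{Th}, these fillings are eventually hyperbolic and their volumes converge to $V$. The result follows from \eqref{perelman}.
\end{proof}

\section{The barycenter map}\label{bary}

In this section we adapt the construction of \cite{BCG} to $Y$. Since $Y$ is singular and not proper, we give full proofs. They rest on the following inequality. Put $c(t)=(1-e^{-2t})^2/8$.

\begin{lemma}\label{convex}
Let $\sigma$ be a unit speed geodesic in $Y$ starting at $x$, let $w\ne x$, and put $a_w=-\cos\angle_x(\sigma,w)$. Then
$$d(\sigma(t),w)-d(x,w)\ \ge\ \log(\cosh t+a_w\sinh t)\ \ge\ a_wt+(1-a_w^2)\,c(t).$$
\end{lemma}

\begin{proof}
Let $h=d(x,w)$ and $\beta_\pm=\cosh t\pm a_w\sinh t$, so that $\beta_+\beta_-\ge1$. The CAT$(-1)$ law of cosines gives
$$\cosh d(\sigma(t),w)\ge\tfrac12(e^h\beta_++e^{-h}\beta_-)\ge\cosh(h+\log\beta_+),$$
which proves the first inequality. For the second, the function $\log(\cosh t+a\sinh t)-at$ vanishes at $a=\pm1$, and its second derivative in $a$ is at most $-2c(t)$ on $[-1,1]$.
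\end{proof}

Fix $s\in(2,3]$. For $p\in\HH^3$, let $\mu_p$ be the probability measure on $\HH^3$ with density proportional to $e^{-s\,d(p,z)}$, and let $\nu_p=\Phi_*\mu_p$. Then $\nu_p$ has positive density on the regular set and gives no mass to the axes. Choose $o\in Y$ and define
$$B_p(x)=\int\bigl(d(x,w)-d(o,w)\bigr)\,d\nu_p(w).$$
This function is convex and Lipschitz, and it tends to infinity with $d(o,x)$. It attains its minimum, since nested nonempty bounded closed convex subsets of $Y$ have a common point.

Let $x$ be a minimum point, and let $m=\inf_\sigma\int(1-a_w^2)\,d\nu_p$, where $\sigma$ ranges over the geodesics starting at $x$. We claim that $m>0$. Take opposite directions $\pm n$ at $x$, along the axis if $x$ is not regular. The angles that any direction makes with $n$ and $-n$ add up to $\pi$. The two sets
$$\{w:\angle_x(w,n)<\pi/8\},\qquad\{w:|\angle_x(w,n)-\pi/2|<\pi/8\}$$
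have positive measure. On the first we have $\angle_x(\sigma,w)\in[\pi/8,7\pi/8]$ if $\angle_x(\sigma,n)\in[\pi/4,3\pi/4]$. Otherwise the same holds on the second. This proves the claim.

The first variation formula gives $\int a_w\,d\nu_p\ge0$. So Lemma \ref{convex} yields
\begin{equation}\label{growth}
B_p(\sigma(t))-B_p(x)\ge m\,c(t).
\end{equation}
Hence the minimum point is unique. We call it $F(p)$, and we write $m=m(p)$. The map $F:\HH^3\to Y$ is equivariant.

When $F(p)$ is regular, define a quadratic form on the tangent space there by
$$H_p(v)=\int\langle\nabla d(\cdot,w),v\rangle^2\,d\nu_p(w).$$
It is positive definite and has trace $1$. Its largest eigenvalue is $\rho(p)=1-m(p)\in[1/3,1)$. Call $p$ \emph{balanced} if $F(p)$ is regular and $\rho(p)\le1/2$.

\begin{lemma}\label{lip}
$F$ is continuous, and it is locally Lipschitz on the preimage of the regular set. If $p$ is balanced and $d(p,p')\le1/100$, then $d(F(p),F(p'))\le70\,d(p,p')$.
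\end{lemma}

\begin{proof}
The function $B_p-B_{p'}$ is Lipschitz with constant $e^{3d(p,p')}-1$. Suppose that $d(F(p),F(p'))\ge t>0$, and let $\sigma$ run from $F(p)$ to $F(p')$. By convexity $B_{p'}(\sigma(t))\le B_{p'}(\sigma(0))$, so \eqref{growth} gives
\begin{equation}\label{modulus}
m(p)\,c(t)\le t\,(e^{3d(p,p')}-1).
\end{equation}
This proves continuity. By dominated convergence, $H_p$ is then continuous on the preimage of the regular set, so $m$ is locally bounded below there. Since $c(t)\ge0.093\,t^2$ for $t\le1$, the other two statements also follow from \eqref{modulus}.
\end{proof}

\begin{lemma}\label{jac}
Suppose that $F(p)$ is regular and that $F$ is differentiable at $p$. Then, with $\rho=\rho(p)$,
$$|dF_p|\le\frac{s\sqrt\rho}{\sqrt3\,(1-\rho)},\qquad
|\Jac F(p)|\le\Bigl(\frac s2\Bigr)^3j(\rho),\qquad
j(\rho)=\frac{16\sqrt\rho}{3\sqrt3\,(1+\rho)^2}.$$
The function $j$ is strictly decreasing on $[1/3,1]$, with $j(1/3)=1$ and $j(1/2)<31/32$.
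\end{lemma}

\begin{proof}
Write $H=H_p$ and $L=dF_p$, and take $\xi$ with $v=L\xi\ne0$. Let $p'=\exp_p(t\xi)$, $x=F(p)$ and $x'=F(p')$. Apply the first inequality of Lemma \ref{convex} to $B_p$ along $[x,x']$ and to $B_{p'}$ along $[x',x]$. Expanding to second order and adding, we get
$$t^2\bigl(|v|^2-H(v)+o(1)\bigr)\le\int\bigl(d(x',w)-d(x,w)\bigr)\,d(\nu_p-\nu_{p'})(w).$$
Divide by $t^2$ and let $t\to0$. The logarithmic derivative of the density of $\mu_p$ at $z$ is $s\langle n_z,\xi\rangle$, where $n_z$ is the unit vector at $p$ pointing to $z$. By symmetry, $\int\langle n_z,\xi\rangle^2d\mu_p=|\xi|^2/3$. So the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
(I-H)(v)\le\frac{s}{\sqrt3}\,H(v)^{1/2}\,|\xi|,
\end{equation}
where $I(v)=|v|^2$. This implies the bound on $|dF_p|$.

If $L$ is invertible, apply \eqref{CS} to a basis that is orthogonal for both $H$ and $|L^{-1}v|^2$. Hadamard's inequality for $I-H$ then gives
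$$|\det L|^2\le\Bigl(\frac{s^2}3\Bigr)^3\frac{\det H}{\det(I-H)^2}.$$
Let $q$ be the product of the two smaller eigenvalues of $H$, so that $q\le(1-\rho)^2/4\le\rho$. The last fraction equals $\rho q(1-\rho)^{-2}(\rho+q)^{-2}$. This increases with $q$ for $q\le\rho$, so it is at most $4\rho/(1+\rho)^4$, as required.
\end{proof}

\begin{lemma}\label{onto}
As $p$ goes out the cusp of $P$, the distance from $F(p)$ to the axis of $P$ tends to zero. The image of $F$ contains the regular set.
\end{lemma}

\begin{proof}
Let $U$ be a small closed tube about the axis of $P$. Let $x'$ be the nearest point of $U$ to $x=F(p)$, and put $h=d(x,x')$. For $w\in U$ we have $\cosh d(x,w)\ge\cosh h\cosh d(x',w)$, so $d(x,w)-d(x',w)\ge\log\cosh h$. Therefore
$$0\ge B_p(x)-B_p(x')\ge\nu_p(U)\log\cosh h-(1-\nu_p(U))\,h .$$
As $p$ goes out the cusp, $\nu_p(U)\to1$, and hence $h\to0$.

Now collapse all the ends $r\le t$ of $\hat M$ to one point. The geodesic homotopy from $\Phi$ to $F$ is equivariant, and far out in each cusp it stays in the convex tube $r\le t$. So it induces a homotopy of maps from the one-point compactification of $X_\infty$ to the collapsed space. Since $\Phi$ has degree $\pm1$, so does $F$. As $t$ is arbitrary, $F$ covers every regular point.
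\end{proof}

Define $J=(2/s)^3|\Jac F|$ where $F$ takes regular values, and $J=0$ elsewhere. This is a function on $X_\infty$, defined almost everywhere, with $0\le J\le1$. Points with $J\ge31/32$ are balanced. By Lemma \ref{onto} and the area formula, every measurable $S\subset\hat M$ satisfies
$$(2/s)^3\vol(S)\le\int_{F^{-1}(S)}J .$$
Taking $S=\hat M$ and letting $s\to2$ shows that $\vol(\hat M)\le V$. Put $D=V-(2/s)^3\vol(\hat M)$. Applying the same inequality to $\hat M$ and to $\hat M-S$, and using Proposition \ref{volume}, we reach the conclusion of this section.

\begin{theorem}\label{deficit}
We have $\vol(\hat M)\le V$. If $s$ is close enough to $2$, then $D\le C\cA$, and
\begin{enumerate}
\item $\int_{X_\infty}(1-J)\le D$;
\item for every measurable $S\subset\hat M$, the set of points of $X_\infty$ that $F$ does not map into $\hat M-S$ has volume at most $\vol(S)+D$.
\end{enumerate}
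\end{theorem}

From now on $s$ is chosen in this way. The choice depends on $M$, but none of our constants depend on $s$.

A regular point is joined to a nearest axis by a perpendicular geodesic that meets no other axis. So the points of $\hat M$ within distance $t$ of the singular set have volume at most $\frac12\cA\sinh^2t$, for every $t>0$. By (2),
\begin{equation}\label{near}
\vol\{p\in X_\infty: F(p)\text{ is within distance $2$ of an axis}\}\le C\cA .
\end{equation}

\section{The cut-off forms}\label{cutoff}

In this section we estimate the complex length by Stokes' theorem. Let $\psi$ be either of the coordinates $\zeta,\theta$, and let $\lambda_i$ be the corresponding linear functional $\re\cL_i$ or $\im\cL_i$. Write $\|\lambda_i\|$ for its norm with respect to $\hat L$. The singular values of $\cL_i$ are $(K_i\cA_i)^{1/2}$ and $(\cA_i/K_i)^{1/2}$, so
\begin{equation}\label{energy}
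\|\re\cL_i\|^2+\|\im\cL_i\|^2=(K_i+K_i^{-1})\,\cA_i .
\end{equation}

Choose $0<r_0<r_1<R$ and a smooth function $\chi(r)$, equal to $1$ for $r\le r_0$ and to $0$ for $r\ge r_1$. For each $P$, let $r_P$ be the distance to the axis of $P$, and let $\psi_P$ be the coordinate $\psi$ on the tube $r_P\le r_1$. We transport these coordinates by $\Gamma$, so they are well defined up to additive constants. Extend $\psi_P$ by the nearest point projection to this tube. It is then locally Lipschitz off the axis of $P$. The $2$-form
$$\Omega_P=d\chi(r_P)\wedge d\psi_P$$
is smooth and supported in $r_0\le r_P\le r_1$. Let $b$ be an upper bound for its norm. For regular points $x,x'$, define
$$e_P(x,x')=\psi_P(x')-\psi_P(x)-\int_{[x,x']}\bigl(1-\chi(r_P)\bigr)\,d\psi_P .$$
The integrand vanishes near the axis of $P$, so this makes sense even when $[x,x']$ crosses that axis. Put $\partial e_P(x,x',x'')=e_P(x,x')+e_P(x',x'')+e_P(x'',x)$.

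\begin{lemma}\label{cochain}
The cochains $e_P$ have the following properties.
\begin{enumerate}
\item If $x$ and $x'$ lie in $r_P\le r_0$, then $e_P(x,x')=\psi_P(x')-\psi_P(x)$.
\item If $[x,x']$ lies in $r_P\ge r_1$, then $e_P(x,x')=0$.
\item $\partial e_P(x,x',x'')$ is the integral of $\Omega_P$ over any Lipschitz disc spanning the geodesic triangle, and $\sum_P|\partial e_P(x,x',x'')|\le\pi b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the convexity of the tube, and (2) is immediate. The quantity $\partial e_P$ is the integral of $(\chi(r_P)-1)\,d\psi_P$ around the triangle. On a Lipschitz disc, $\chi(r_P)-1$ is Lipschitz, and $\psi_P$ is Lipschitz near its support. So Stokes' theorem gives the first statement in (3).

By Reshetnyak's majorization theorem \cite[Chapter 9]{AKP}, a geodesic triangle in a CAT$(-1)$ space is spanned by a $1$-Lipschitz map from a solid triangle in $\HH^2$. That triangle has area less than $\pi$. The forms $\Omega_P$ have disjoint supports, and the second statement follows.
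\end{proof}

We transfer these cochains to $\HH^3$. Let $f(z)=F(z)$ if $F(z)$ is at distance at least $1$ from every axis, and let $f(z)=\Phi(z)$ otherwise. The map $f$ is measurable and equivariant, and it takes compact sets into compact sets of regular points. By Lemma \ref{onto}, it agrees with $\Phi$ far out in the cusps.

Fix a smooth nonnegative bump function supported in $(-1,1)$, even and positive at $0$. For $0<\delta\le1/100$, let $\kappa_z(p)$ be its value at $d(p,z)/\delta$, normalized so that $\int\kappa_z(p)\,dz=1$. The usual passage from cochains to differential forms gives a smooth, $P$-invariant $1$-form on $\HH^3$:
$$\eps_P=\iint e_P(fz,fz')\,\kappa_z\,d\kappa_{z'}\;dz\,dz' .$$
Since $\int d\kappa_z\,dz=0$, we have
\begin{equation}\label{deps}
d\eps_P=\iiint\partial e_P(fz'',fz,fz')\,\kappa_{z''}\,d\kappa_z\wedge d\kappa_{z'}\;dz\,dz'\,dz'' .
\end{equation}
By Lemma \ref{cochain}(3), there is a constant $C_\delta$, depending only on $\delta$, with
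\begin{equation}\label{sumbound}
\sum_P|d\eps_P|\le C_\delta\,b\qquad\text{everywhere on }\HH^3.
\end{equation}
This bound holds however badly $f$ distorts distances.

\begin{proposition}\label{stokes}
$\displaystyle\|\lambda_i\|\le\int_{N_i}|d\eps_{P_i}|\;y\;d{\vol}$.
\end{proposition}

\begin{proof}
Write $P=P_i$. For large $y$ we have $f=\Phi$, and $e_P(fz,fz')=\lambda_i(u')-\lambda_i(u)$ by Lemma \ref{cochain}(1). The function $\lambda_i(u)$ is harmonic on $\HH^3$, so it is unchanged by averaging against $\kappa$. Hence $\eps_P=d\lambda_i$ for large $y$.

Next we show that $\eps_P=0$ for small $y$. If $p$ is far out in the cusp of $Q\ne P$, then $f(B(p,\delta))$ lies in the tube of $Q$, and $\eps_P(p)=0$ by Lemma \ref{cochain}(2). Modulo $\Gamma$, the points that are not far out in any cusp lie in a compact set. As $p$ ranges over that set, the geodesics joining points of $f(B(p,\delta))$ lie in a compact subset of $Y$. This subset meets only finitely many of the tubes of radius $r_1$, since these are a definite distance apart. It follows that $\eps_P$ is supported within a bounded distance of a horoball at $P$, as claimed. (This distance depends on $M$, but it does not enter the estimate.)

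Let $\lambda'$ be a linear functional of norm $1$ on the $u$-plane, orthogonal to $\lambda_i$. The closed form $d\lambda'$ on $N_i$ has norm $y$. The integral of $\eps_P\wedge d\lambda'$ over a horizontal torus is $\pm\|\lambda_i\|$ for large $y$, and is $0$ for small $y$. Now apply Stokes' theorem.
\end{proof}

\begin{lemma}\label{bathtub}
If $0\le g\le\beta$ on $N_i$, then $\int_{N_i}g\,y\le\bigl(2\beta\int_{N_i}g\bigr)^{1/2}$.
\end{lemma}

\begin{proof}
For every $t>0$,
$$\int g\,y\le t\int g+\beta\int_t^\infty\frac{y-t}{y^3}\,dy=t\int g+\frac\beta{2t}.$$
Minimize over $t$.
\end{proof}

The function $\sum_P|d\eps_P|$ is $\Gamma$-invariant. For any measurable $E\subset X_\infty$ with preimages $E_i\subset N_i$, unfolding gives
\begin{equation}\label{unfold}
\sum_i\int_{E_i}|d\eps_{P_i}|=\int_E\sum_P|d\eps_P|\le C_\delta\,b\,\vol(E).
\end{equation}

We now take $R\le1$, $r_0=R/3$, $r_1=2R/3$ and $\delta=1/100$, so that $b\le C$. Let $E$ consist of the points $p$ that are not balanced, together with those for which $F(p)$ is within distance $2$ of an axis. By Theorem \ref{deficit}(1) and \eqref{near},
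$$\vol(E)\le32D+C\cA\le C\cA .$$
If $p\notin E$, then Lemma \ref{lip} shows that $F(B(p,\delta))$ lies in a ball of radius $0.7$ about $F(p)$. This ball is convex and is at distance more than $1$ from every axis. So $f=F$ on $B(p,\delta)$, and every $d\eps_P$ vanishes at $p$. Combining Proposition \ref{stokes}, Lemma \ref{bathtub}, \eqref{sumbound} and \eqref{unfold}, we obtain
$$\sum_i\|\lambda_i\|^2\le2\,(C_\delta b)^2\vol(E)\le C\cA .$$
This holds for both choices of $\psi$. By \eqref{energy} we have proved the following.

\begin{theorem}\label{finite}
If $M$ has tube radius at least $R$, then $\sum_i(K_i+K_i^{-1})\cA_i\le C\cA$, where $C$ depends only on $\min(R,1)$.
\end{theorem}

\section{Wide tubes}\label{wide}

We now show that the constant in Theorem \ref{finite} can be taken close to $2$ when $R$ is large. Lemma \ref{bathtub} is an equality when $g$ is constant on a horoball and zero elsewhere. So we choose $\chi$ to make $|\Omega_P|$ nearly constant on the whole tube.

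Fix a small $\eta>0$. In this section $C$ and the implied constants are universal, and $C_\eta$ denotes constants depending only on $\eta$. Take $r_0=2$ and $r_1=R-1$, and let
$$\chi'(r)=-b\,h(r)\sinh r .$$
Here $0\le h\le1$ is supported in $[2,r_1]$, equals $1$ on $[3,r_1-\eta]$, and satisfies $|h'|\le C_\eta$. The number $b$ is determined by $\int\chi'=-1$. Both $d\theta$ and $d\zeta$ have norm at most $1/\sinh r$. Hence, for $R$ large in terms of $\eta$,
\begin{equation}\label{bwide}
|\Omega_P|\le b,\qquad|\nabla\Omega_P|\le C_\eta b,\qquad b\sinh r_1\le1+2\eta .
\end{equation}

Given $\delta$ and a small $\tau>0$, call $p$ \emph{good} if the average of $1-J$ over $B(p,\delta)$ is at most $\tau^2$ and $F(p)$ is at distance more than $2$ from every axis. Let $E\subset X_\infty$ be the set of points that are not good. By Fubini's theorem, Theorem \ref{deficit}(1) and \eqref{near},
\begin{equation}\label{Ewide}
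\vol(E)\le D/\tau^2+C\cA .
\end{equation}

\begin{lemma}\label{good}
One can choose $\delta$ and $\tau$, depending only on $\eta$, so that the following holds when $s$ is close enough to $2$. At a good point $p$ we have $|d\eps_P(p)|\le(1+3\eta)\,b$, and $d\eps_P(p)=0$ unless $r_P(F(p))\le r_1+\eta$.
\end{lemma}

\begin{proof}
Let $G_0\subset B(p,\delta)$ be the set where $J\ge1-\tau$. Its complement has relative measure at most $\tau$. If $\tau$ and $s-2$ are small, then Lemma \ref{jac} shows that on $G_0$ the eigenvalue $\rho$ is close to $1/3$ and $|dF|\le1+\eta$. In particular, the points of $G_0$ are balanced.

Take $280\,\delta<\eta$. By Lemma \ref{lip}, $F$ is $70$-Lipschitz on $G_0$ and maps $B(p,\delta)$ into $B(F(p),280\,\delta)$. So $f=F$ on $B(p,\delta)$, and the second assertion follows.

The unit ball about $F(p)$ is isometric to a ball in $\HH^3$. Use Klein coordinates centered at $F(p)$, and let $\Omega^0$ be the constant form that equals $\Omega_P$ at the origin. By Lemma \ref{cochain}(3) and \eqref{bwide}, for $z,z',z''\in B(p,\delta)$,
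$$\partial e_P(Fz'',Fz,Fz')=\tfrac12\,\Omega^0(Fz-Fz'',\,Fz'-Fz'')+O(C_\eta b\,\delta^3).$$
We have $|d\kappa_z|\le C\delta^{-4}$. So \eqref{deps} gives
$$d\eps_P(p)=A^*\Omega^0+O(C_\eta b\,\delta),\qquad A(\xi)=\int F(z)\,d\kappa_z(\xi)\,dz\quad(\xi\in T_p\HH^3).$$

It remains to estimate $A$. Extend $F|_{G_0}$ to a $C$-Lipschitz map $G:B(p,\delta)\to\R^3$. Then $|F-G|\le C\delta$, with $F=G$ on $G_0$, and $dG=dF$ almost everywhere on $G_0$. Replacing $F$ by $G$ therefore changes $A$ by $O(\tau)$. Let $W_\xi$ be the infinitesimal translation of $\HH^3$ through $p$ with velocity $\xi$. The kernel $\kappa$ is invariant under isometries and $W_\xi$ is divergence-free, so
$$\int G(z)\,d\kappa_z(\xi)\,dz=\int dG(W_\xi)\,\kappa_z(p)\,dz .$$
Thus $|A|\le1+\eta+O(\delta+\tau)$. The first assertion follows on taking $\delta$ and $\tau$ small.
\end{proof}

Split the integral in Proposition \ref{stokes} into its good and bad parts, and apply Lemma \ref{bathtub} to each. Let $v_i$ be the volume of the set of points of $N_i$ that $F$ maps into $r_{P_i}\le r_1+\eta$. Then
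$$\|\lambda_i\|\le(1+3\eta)\,b\,(2v_i)^{1/2}+\Bigl(2C_\delta\,b\int_{E_i}|d\eps_{P_i}|\Bigr)^{1/2}.$$
Since $r_1+\eta<R$, these sets embed disjointly in $X_\infty$. By Theorem \ref{deficit}(2),
$$\sum_i2v_i\le\cA\sinh^2(r_1+\eta)+2D .$$
Minkowski's inequality, together with \eqref{unfold}, \eqref{bwide}, \eqref{Ewide} and $D\le C\cA$, now gives
$$\Bigl(\sum_i\|\lambda_i\|^2\Bigr)^{1/2}\le\bigl(1+C\eta+C_\eta e^{-R}\bigr)\,\cA^{1/2}.$$
As $\eta$ was arbitrary, \eqref{energy} yields the following.

\begin{theorem}\label{sharp}
For every $\eta>0$ there is an $R$ such that every $M$ with tube radius at least $R$ satisfies $\sum_i(K_i+K_i^{-1})\cA_i\le(2+\eta)\cA$.
\end{theorem}

\section{Applications to Dehn surgery space and to geodesics}\label{applic}

\subsection{Shapes and normalized lengths}
Put $\bar K=\sum_iK_i\cA_i/\cA\ge1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{harmonic}
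\sum_i\cA_i/K_i\ge\cA/\bar K .
\end{equation}
So $\bar K+\bar K^{-1}\le\sum_i(K_i+K_i^{-1})\cA_i/\cA$. Let $K(R)$ be the supremum of $\bar K$ over all $X$ and all structures with tube radius at least $R$. It is finite by Theorem \ref{finite}, and it tends to $1$ by Theorem \ref{sharp}. This proves Theorem \ref{main}.

Since $|\cL_i(c_i)|=2\pi$, the ratio $2\pi/\hat L(c_i)$ lies between the singular values of $\cL_i$:
$$\cA_i/K_i\le(2\pi)^2/\hat L(c_i)^2\le K_i\cA_i .$$
Summing over $i$ and using \eqref{harmonic} proves Theorem \ref{NZthm}.

\subsection{The outer bound}
The ends $r<R$ of $\hat M$ have total volume $\frac12\cA\sinh^2R$, and $\vol(\hat M)\le V$ by Theorem \ref{deficit}. So $\cA\le2V/\sinh^2R$, and the inequality in Theorem \ref{outer} follows from Theorem \ref{NZthm}.

To see that the order in $V$ is correct, fix a one-cusped $X$. Structures sufficiently close to $X_\infty$ have tube radius at least $R$; choose one. Some homomorphism $\pi_1(X)\to\Z$ is nontrivial on the boundary subgroup. For a large prime $n$, the associated $n$-fold cyclic cover has one cusp, and the structure lifts to it with the same tube radius. The coefficient is the same translation of the plane covering the torus, while the area of the torus is multiplied by $n$. So $1/\hat L(c)^2$ and $V$ are both multiplied by $n$. This completes the proof of Theorem \ref{outer}.

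\begin{remark*}
A cone manifold with angle $\alpha$ along the slope $a$ has coefficient $(2\pi/\alpha)\,a$. So its cone angle satisfies $\alpha\sinh R\le\hat L(a)\sqrt{2K(R)V}$.
\end{remark*}

\subsection{Closed geodesics}
Removing an open tube of radius $R$ about a simple closed geodesic $\gamma$ leaves a manifold with tubular boundary. Its interior has a complete hyperbolic structure of finite volume \cite[Lemma 3.8]{HK1}. The Dehn surgery coefficient is the meridian, and $\cA=2\pi\ell$. So the first statement of Corollary \ref{geod} is a case of Theorem \ref{NZthm}.

A shortest geodesic is simple and has embedded tubes of every radius less than $\ell/4$ \cite[Proposition 1.11]{GMT}. By the Margulis lemma, its tube radius also tends to infinity as $\ell\to0$. The tube radius is therefore bounded below by a universal constant, and it tends to infinity at both ends of the range of $\ell$. This proves the second statement.

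Finally, let $\gamma$ and $\gamma'$ be as in Theorem \ref{compl}. By Mostow--Prasad rigidity we may identify their exteriors with a single manifold $X$. Corollary \ref{geod} shows that both meridians have normalized length less than $1$. Their intersection number is an integer, and its absolute value is at most the product of these lengths. So it is zero, the meridians coincide, and the identification extends to a homeomorphism $(Z,\gamma)\to(Z',\gamma')$. By Mostow rigidity this is homotopic to an isometry, which carries $\gamma$ to the unique geodesic in the homotopy class of $\gamma'$. This proves Theorem \ref{compl}.

\end{document}
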